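\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{Forbidden distances and the density of sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that colouring $\R^n$ with the forbidden distances $1,\sqrt2,\ldots,\sqrt r$ is asymptotically the same problem as packing spheres. Up to factors polynomial in $n$ and $\log r$, the chromatic number lies between $(\sqrt r)^n/\Delta_n$ and $(\sqrt r+1)^n/\Delta_n$, where $\Delta_n$ is the optimal packing density. In particular, its exponential base is at least $1.5146\sqrt r$, and one chromatic number determines $\Delta_n$ up to a polynomial factor. Our method uses oscillatory integrals and Chebyshev polynomials, and needs no arithmetic assumption. It gives two further sharp results. A ball of radius $R\ge1/2$ in which all distances $\sqrt j$ are forbidden has chromatic number $(2R)^n$, up to a polynomial factor. In every fixed dimension $n\ge3$, the largest density of a set avoiding $\sqrt N,\sqrt{N+1},\ldots,\sqrt r$ is $(1+o(1))\Delta_n(N/r)^{n/2}$ when $N$ and $r/N$ tend to infinity.
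\end{abstract}

\section{Introduction}

Write $|A|$ for the Lebesgue measure of $A\subseteq\R^n$. For $D\subseteq(0,\infty)$, say that $A$ \emph{avoids} $D$ if $\|x-y\|\notin D$ for all $x,y\in A$, and put
\[
 m(\R^n;D)=\sup\Bigl\{\limsup_{L\to\infty}\frac{|A\cap[-L,L]^n|}{(2L)^n}:\ A\text{ is measurable and avoids }D\Bigr\}.
\]
For $X\subseteq\R^n$, let $\chi(X;D)$ be the least number of sets avoiding $D$, measurable or not, that cover $X$. The case $X=\R^n$, $D=\{1\}$ is the Nelson--Hadwiger problem. Larman and Rogers~\cite{LR} proved that $\chi(\R^n;\{1\})\le(3+o(1))^n$, and Frankl and Wilson~\cite{FW} gave the first exponential lower bound. Its base was raised to $1.239\ldots$ by Raigorodskii~\cite{Rai} and to $1.3092\ldots$ by Akhiiarov, Koshelev, Kupavskii and Raigorodskii~\cite{AKKR}. Recently Davies~\cite{Davies,DaviesUpper} placed the base between $2$ and $3\sqrt3/2$. Erd\H os~\cite{Erdos} asked whether the $n$th root of this chromatic number converges, and what happens when several distances are forbidden.

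For several distances, the standard family in high dimensions is
\[
 \cL_r=\{1,\sqrt2,\ldots,\sqrt r\}.
\]
After scaling, these are the distances that a modular Frankl--Wilson argument excludes all at once. Lower bounds for $\chi(\R^n;\cL_r)$ were obtained in this way by Raigorodskii and Shitova~\cite{RS} and by Gorskaya, Mitricheva, Protasov and Raigorodskii~\cite{GMPR}. Naslund~\cite{Naslund} proved the bound $(\Gamma\sqrt{r+1}+o(1))^n$ with $\Gamma=0.7998\ldots$. The method of formal power series~\cite[Section~5.6]{AKKR} does better, giving for instance the base $4.0617$, about $0.91\sqrt r$, at $r=20$. In the other direction, Kupavskii~\cite{Kupavskii} showed that $(2\sqrt r+2+o(1))^n$ colours suffice even when the whole interval $[1,\sqrt r]$ is forbidden. The base is therefore of order $\sqrt r$, and the problem is to identify the constant.

The interval problem is closely tied to sphere packing, and Kupavskii used this connection. A set avoiding an interval falls into small clusters that lie far apart. A set avoiding finitely many distances has no evident structure of this kind, since almost every distance is still allowed. The Fourier-analytic bounds for such sets, developed by de Oliveira Filho and Vallentin~\cite{OV} and by Bachoc, Passuello and Thiery~\cite{BPT}, accordingly make no reference to packings. These bounds concern measurable sets. By a theorem of Davies~\cite{Davies}, they now apply to arbitrary colourings as well.

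In this paper, we identify the constant. Let $\Delta_n$ be the supremum of the upper densities of packings of congruent balls in $\R^n$. We prove that, for all $n\ge4$ and $r\ge1$,
\begin{equation}\label{eq:intro}
 \frac1{60n^2}\cdot\frac{(\sqrt r)^n}{\Delta_n}
 \ \le\ \chi(\R^n;\cL_r)\ \le\
 Cn\log(nr)\cdot\frac{(\sqrt r+1)^n}{\Delta_n},
\end{equation}
where $C$ is an absolute constant. The new part is the lower bound. Thus the $r$ distances in $\cL_r$ cost essentially as much as the interval $[1,\sqrt r]$, and the constant in question is $\Delta_n^{-1/n}$. For $r=n^2$ the two sides of~\eqref{eq:intro} differ by a polynomial factor. Any improvement of the packing exponent, from either side, improves the corresponding bound on the colouring constant, and conversely.

The proof bounds the number of pairs of points whose distance lies between two consecutive forbidden values. In $\R^n$ the distribution of the squared distance has about $n/2$ derivatives; regularity of this kind goes back to Mattila and Sj\"olin~\cite{MS}. For a compact set, a single missing distance forces a whole neighbourhood to be missing. The neighbourhood may be arbitrarily short, but it still makes all these derivatives vanish. We may then integrate by parts against a Chebyshev polynomial, whose extremal property produces exactly the volume of a ball of diameter one. The resulting factor $2^{-n}$ is the one in Davies's analytic bound for a single distance, and we claim no priority for that case. What matters here is that the estimate is equally strong between \emph{any} two consecutive distances in $\cL_r$. This allows us to extract a packing.

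We stress what is not achieved. The exponential rate of $\Delta_n$ is unknown, so the constant is only located between $1.5146$ and $2$. For $r=1$, the bounds~\eqref{eq:intro} are weaker than those of Davies, and the base in the Nelson--Hadwiger problem itself remains open.

{\bf Part~I} contains the method. Section~\ref{sec:one} treats one forbidden distance, Section~\ref{sec:general} proves the general bound, and Section~\ref{sec:packing} converts bounds on pairs into packings. {\bf Part~II} proves~\eqref{eq:intro} and compares it with earlier estimates. It then determines the chromatic numbers of balls up to a polynomial factor, gives exact asymptotics in a fixed dimension, and treats arbitrary finite sets of distances. Appendix~\ref{app:colouring} constructs the colouring.

\part{The method}

Throughout this part $n\ge3$. Put
\[
 k=\lceil n/2\rceil,\qquad \theta=k-\frac n2\in\{0,\tfrac12\},\qquad
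 \omega_n=\frac{\pi^{n/2}}{2^n\,\Gamma(n/2+1)}.
\]
Thus $\omega_n$ is the volume of a ball of \emph{diameter} one. For a compact set $K\subset\R^n$, define a finite measure on $\R$ by
\[
 \nu_K(I)=\bigl|\{(x,y)\in K\times K:\ \|x-y\|^2\in I\}\bigr|.
\]
Its total mass is $|K|^2$. We call the numbers $\|x-y\|^2$ with $x,y\in K$ the \emph{squared distances} of $K$.

\section{One distance: the isodiametric bound}\label{sec:one}

We begin with the simplest case, which already contains both analytic steps.

\begin{theorem}\label{thm:one}
If a compact set $K\subset\R^n$ avoids the distance $1$, then
\[
 \nu_K\bigl([0,1)\bigr)\le30n\,\omega_n|K|.
\]
\end{theorem}

If $K$ has diameter less than one, the left side is $|K|^2$, and we recover the isodiametric inequality up to the factor $30n$. In general $K$ may be arbitrarily large. The theorem says that an average point of $K$ has, within distance one, not much more of $K$ than would fit into a single ball of diameter one.

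\subsection{The oscillatory estimate}

We normalize the Fourier transform on $\R$ by $\widehat F(\lambda)=\int F(t)e^{-i\lambda t}\,dt$, and likewise on $\R^n$. The first lemma is a form of the classical $L^2$ identity for the free Schr\"odinger kernel.

\begin{lemma}\label{lem:oscillatory}
For every compact $K\subset\R^n$ and every real $\lambda\ne0$,
\[
 \Bigl|\int e^{i\lambda t}\,d\nu_K(t)\Bigr|\le\Bigl(\frac{\pi}{|\lambda|}\Bigr)^{n/2}|K|.
\]
\end{lemma}
\begin{proof}
Put $g(x)=e^{i\lambda\|x\|^2}\one_K(x)$, so that $\|g\|_2^2=|K|$. Expanding $\|x-y\|^2$ gives
\[
 \int e^{i\lambda t}\,d\nu_K(t)
 =\iint g(x)g(y)e^{-2i\lambda\langle x,y\rangle}\,dx\,dy
 =\int g(y)\,\widehat g(2\lambda y)\,dy.
\]
By Plancherel's theorem, the function $y\mapsto\widehat g(2\lambda y)$ has squared $L^2$ norm $(2\pi)^n(2|\lambda|)^{-n}|K|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The next lemma is the only place where forbidden distances enter. Its conclusion does not depend on how closely the distances in $K$ approach the forbidden ones.

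\begin{lemma}\label{lem:test}
Let $F\colon\R\to\R$ be continuous with compact support, and let $Z\subset\R$ be finite. Suppose that $F$ is a polynomial of degree at most $k$ on each component of $\R\setminus Z$, and let $F^{(k)}$ be its $k$th derivative, regarded as a right-continuous step function. If no positive element of $Z$ is a squared distance of the compact set $K$, then
\begin{equation}\label{eq:test}
 \Bigl|\int F^{(k)}\,d\nu_K\Bigr|
 \le\frac{\pi^{n/2}|K|}{2\pi}\int_{\R}|\lambda|^{\theta}\,|\widehat F(\lambda)|\,d\lambda.
\end{equation}
\end{lemma}
\begin{proof}
The set $T$ of squared distances of $K$ is a compact subset of $[0,\infty)$ disjoint from $Z\cap(0,\infty)$. Hence there is $\eta>0$ such that the open interval $(t,t+\eta)$ misses $Z$ for every $t\in T$. Choose a smooth function $\varphi\ge0$ of integral one with compact support in $(0,\eta)$, and put
\[
 G(t)=\int F(t+s)\varphi(s)\,ds.
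\]
Then $G$ is smooth with compact support, and $|\widehat G|\le|\widehat F|$.

Let $t\in T$. The values of $G$ near $t$ depend only on the restriction of $F$ to $(t,t+\eta)$. There $F$ is one polynomial, with constant $k$th derivative $F^{(k)}(t)$. Thus $G^{(k)}=F^{(k)}$ on $T$, which carries $\nu_K$. Fourier inversion now gives
\[
 \int F^{(k)}\,d\nu_K=\int G^{(k)}\,d\nu_K
 =\frac1{2\pi}\int_{\R}(i\lambda)^k\,\widehat G(\lambda)\Bigl(\int e^{i\lambda t}\,d\nu_K(t)\Bigr)d\lambda.
\]
Apply Lemma~\ref{lem:oscillatory} to the inner integral and use $k-n/2=\theta$.
\end{proof}

\subsection{The test polynomial}

To use~\eqref{eq:test}, we need a polynomial with $k$th derivative one that is as small as possible on an interval of length one. We take a difference of two Chebyshev polynomials, so that it vanishes at both ends.

\begin{lemma}\label{lem:chebyshev}
There is a continuous function $S\colon\R\to\R$ that vanishes outside $(0,1)$, equals a polynomial of degree $k$ with $S^{(k)}=1$ on $(0,1)$, and satisfies
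\begin{equation}\label{eq:periodized}
 \pi^{n/2}\sum_{\mu\in\lambda+2\pi\Z}|\mu|^\theta\,|\widehat S(\mu)|\le30n\,\omega_n
 \qquad\text{for every }\lambda\in\R.
\end{equation}
\end{lemma}
\begin{proof}
Let $T_j$ be the Chebyshev polynomial defined by $T_j(\cos u)=\cos ju$, and recall that $k\ge2$. Put
\[
 Q(t)=T_k(2t-1)-T_{k-2}(2t-1)\quad(0\le t\le1),
\]
and $Q(t)=0$ elsewhere. The polynomial has leading coefficient $4^k/2$. We take $S=2Q/(4^kk!)$.

With $2t-1=\cos u$ and $0<u<\pi$, we have
\[
 Q(t)=-2\sin u\,\sin(k-1)u,\qquad
 Q'(t)=4(k-1)\cos(k-1)u+4\cos u\,\frac{\sin(k-1)u}{\sin u}.
\]
Hence $Q$ is continuous on $\R$, $|Q|\le2$ and $|Q'|\le8(k-1)$. On $(0,1)$ the function $Q'$ is a polynomial of degree $k-1$, so it has at most $k-1$ intervals of monotonicity. Including the jumps at $0$ and $1$, its total variation on $\R$ is at most $16(k-1)^2+16(k-1)\le16k^2$. Two integrations by parts give the second of the bounds
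\[
 |\widehat Q(\mu)|\le2,\qquad |\widehat Q(\mu)|\le16k^2/\mu^2.
\]

At most $k/\pi+1\le k$ points of $\lambda+2\pi\Z$ lie in $[-k,k]$. They contribute at most $2k^{1+\theta}$ to $\sum|\mu|^\theta|\widehat Q(\mu)|$. The remaining points contribute at most
\[
 32k^2\sum_{j\ge0}(k+2\pi j)^{\theta-2}
 \le32k^2\Bigl(k^{\theta-2}+\frac{k^{\theta-1}}{2\pi(1-\theta)}\Bigr)
 \le\Bigl(16+\frac{32}\pi\Bigr)k^{1+\theta}.
\]
The whole sum is therefore at most $30k^{1+\theta}$, and the left side of~\eqref{eq:periodized} is at most
\[
 60k\cdot\frac{\pi^{n/2}k^\theta}{4^kk!}.
\]
For even $n$ this equals $30n\omega_n$. For odd $n$ we have $4^k=2^{n+1}$, and the log-convexity of the Gamma function gives $k!\ge\sqrt k\,\Gamma(k+\frac12)=\sqrt k\,\Gamma(\frac n2+1)$. The expression is then at most $30k\omega_n\le30n\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Lemma~\ref{lem:test} with $F=S$ and $Z=\{0,1\}$. The left side of~\eqref{eq:test} is $\nu_K([0,1))$. The right side is $|K|$ times the average of the left side of~\eqref{eq:periodized} over $\lambda\in[0,2\pi]$.
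\end{proof}

\section{Several distances}\label{sec:general}

Translating $S$ does not change $|\widehat S|$. The preceding proof therefore applies to every unit interval of squared distances, however far it is from the origin. Moreover, many such intervals can be treated together at no extra cost.

\subsection{Preparation for the general bound}

For a finitely supported real sequence $w=(w_j)_{j\in\Z}$, put
\[
 W(\lambda)=\sum_jw_je^{-ij\lambda},\qquad
 \|w\|=\frac1{2\pi}\int_0^{2\pi}|W(\lambda)|\,d\lambda.
\]
This is a norm, and $\|w\|\le\sum_j|w_j|$. Write $(x)_+=\max\{x,0\}$. For a positive integer $r$, the sequence
\begin{equation}\label{eq:fejer}
 w_j=(1-|j|/r)_+
\end{equation}
has norm one, because its $W$ is the nonnegative Fej\'er kernel. For $a\in\R$, let
\[
 Z(a,w)=\{a+j:\ j\in\Z,\ w_j\ne0\text{ or }w_{j-1}\ne0\}
\]
be the set of endpoints of the intervals $[a+j,a+j+1)$ that carry a nonzero weight.

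\begin{theorem}\label{thm:general}
Let $K\subset\R^n$ be compact, and suppose that no positive element of $Z(a,w)$ is a squared distance of $K$. Then
\[
 \Bigl|\sum_jw_j\,\nu_K\bigl([a+j,a+j+1)\bigr)\Bigr|\le30n\,\omega_n\,\|w\|\,|K|.
\]
\end{theorem}

The sequence~\eqref{eq:fejer} gives the following corollary.

\begin{corollary}\label{cor:fejer}
If a compact set $K\subset\R^n$ avoids $\cL_r$, then
\begin{equation}\label{eq:local}
 \sum_{j=0}^{r-1}\Bigl(1-\frac jr\Bigr)\nu_K\bigl([j,j+1)\bigr)\le30n\,\omega_n|K|.
\end{equation}
If a measurable set $A\subseteq\R^n$ avoids $\cL_\infty=\{\sqrt j:j\ge1\}$, then $|A|\le30n\,\omega_n$.
\end{corollary}
\begin{proof}
For~\eqref{eq:local}, take $a=0$ and the sequence~\eqref{eq:fejer}. The positive elements of $Z(0,w)$ are $1,\ldots,r$. If $K\subseteq A$ is compact, letting $r\to\infty$ in~\eqref{eq:local} gives $|K|^2\le30n\omega_n|K|$. The second assertion follows from the inner regularity of Lebesgue measure.
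\end{proof}

Balls of diameter slightly less than one show that both estimates are sharp up to the factor $30n$.

\subsection{Proof of the general bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
With $S$ from Lemma~\ref{lem:chebyshev}, put
\[
 F(t)=\sum_jw_jS(t-a-j).
\]
This function is continuous with compact support. It is a polynomial of degree at most $k$ on every component of $\R\setminus Z(a,w)$, and $F^{(k)}=w_j$ on $[a+j,a+j+1)$. Also $|\widehat F|=|W|\,|\widehat S|$. Since $W$ has period $2\pi$, Lemma~\ref{lem:test} bounds the sum in the theorem by
\[
 \frac{|K|}{2\pi}\int_0^{2\pi}|W(\lambda)|\Bigl(\pi^{n/2}\sum_{\mu\in\lambda+2\pi\Z}|\mu|^\theta|\widehat S(\mu)|\Bigr)d\lambda.
\]
Now apply~\eqref{eq:periodized}.
\end{proof}

\section{From pairs to packings}\label{sec:packing}

\subsection{Separated sets}

Call a set \emph{$\ell$-separated} if distinct points are at distance at least $\ell$. Let $p(L,\ell)$ be the largest size of an $\ell$-separated subset of a closed cube of side $L$. Then
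\begin{equation}\label{eq:cube}
 \Delta_nL^n\le\omega_n\ell^n\,p(L,\ell)\le\Delta_n(L+\ell)^n.
\end{equation}
For the first inequality, tile $\R^n$ by cubes of side $L$ and note that each contains at most $p(L,\ell)$ centres of any packing of balls of diameter $\ell$. For the second, repeat a largest $\ell$-separated subset of the cube with period $L+\ell$ in every coordinate. This gives a periodic $\ell$-separated set $P(L,\ell)$, and hence a packing.

Let $\Omega$ be a measurable set of diameter $d<\ell$. Distinct translates in $P(L,\ell)+\Omega$ are at distance at least $\ell-d$. By~\eqref{eq:cube}, their union has density at least
\begin{equation}\label{eq:translates}
 \Bigl(\frac L{L+\ell}\Bigr)^n\frac{\Delta_n|\Omega|}{\omega_n\ell^n}.
\end{equation}
Taking for $\Omega$ an open ball of diameter $a$, with $\ell=a+b$ and $L\to\infty$, we obtain
\begin{equation}\label{eq:construction}
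 m(\R^n;D)\ge\Delta_n\Bigl(\frac a{a+b}\Bigr)^n\qquad\bigl(D\subseteq[a,b],\ 0<a\le b\bigr).
\end{equation}

\subsection{The packing bound}

A set with few close pairs contains a large separated subset. This gives a converse to~\eqref{eq:construction}.

\begin{theorem}\label{thm:transfer}
Let $D\subseteq(0,\infty)$ and $M,\rho>0$. Suppose that every compact set $K\subset\R^n$ avoiding $D$ satisfies
\[
 \nu_K\bigl([0,\rho^2)\bigr)\le M\omega_n|K|.
\]
Then $m(\R^n;D)\le M\Delta_n\rho^{-n}$.
\end{theorem}
\begin{proof}
Let $K$ be a compact set of positive measure that avoids $D$ and lies in a cube of side $L$. Choose $s$ independent uniform points of $K$, and join two of them if their distance is less than $\rho$. Each pair is joined with probability
\[
 \frac{\nu_K([0,\rho^2))}{|K|^2}\le\beta:=\frac{M\omega_n}{|K|}.
\]
Some outcome has average degree at most $(s-1)\beta$. By Tur\'an's theorem it has an independent set of size at least $s/(1+(s-1)\beta)$, and this set is $\rho$-separated. Letting $s\to\infty$ gives $p(L,\rho)\ge1/\beta$. By~\eqref{eq:cube},
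\[
 |K|\le M\omega_n\,p(L,\rho)\le M\Delta_n\rho^{-n}(L+\rho)^n.
\]
By inner regularity, the same bound holds for every measurable subset of the cube that avoids $D$. Divide by $L^n$ and let $L\to\infty$.
\end{proof}

\part{Applications}

\section{Geometric consequences}\label{sec:applications}

Part~I concerns measurable sets. To pass to arbitrary colourings we use the following result of Davies. For a finite set $X\subset\R^n$, let $\alpha_D(X)$ be the largest size of a subset of $X$ that avoids $D$.

\begin{theorem}[{Davies~\cite[Theorem~1.1]{Davies}}]\label{thm:davies}
Let $n\ge4$, and let $D$ be a finite nonempty set of distances whose squares are rational. Then
\[
 m(\R^n;D)=\inf_X\frac{\alpha_D(X)}{\#X},
\]
where $X$ ranges over the finite nonempty subsets of $\R^n$. For $n\ge5$, we also have $\chi(\Q^n;D)=\chi(\R^n;D)$.
\end{theorem}

In particular, $\chi(\R^n;D)\ge1/m(\R^n;D)$ under these hypotheses. None of the density bounds below depends on this theorem.

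\subsection{The distances $1,\sqrt2,\ldots,\sqrt r$}

\begin{theorem}\label{thm:main}
For all integers $n\ge3$ and $r\ge1$,
\begin{equation}\label{eq:density}
 \frac{\Delta_n}{(\sqrt r+1)^n}\le m(\R^n;\cL_r)\le60n^2\,\frac{\Delta_n}{(\sqrt r)^n}.
\end{equation}
There is an absolute constant $C$ such that, for all $n\ge4$ and $r\ge1$,
\begin{equation}\label{eq:chromatic}
 \frac1{60n^2}\cdot\frac{(\sqrt r)^n}{\Delta_n}\le\chi(\R^n;\cL_r)\le Cn\log(nr)\cdot\frac{(\sqrt r+1)^n}{\Delta_n}.
\end{equation}
For $n\ge5$, the same bounds hold for $\chi(\Q^n;\cL_r)$.
\end{theorem}
\begin{proof}
The lower bound in~\eqref{eq:density} is~\eqref{eq:construction}. For the upper bound, put $J=r-\lfloor r/n\rfloor$. For $0\le j<J$ we have
\[
 1-\frac jr\ge\frac{\lfloor r/n\rfloor+1}r>\frac1n.
\]
Thus~\eqref{eq:local} gives $\nu_K([0,J))\le30n^2\omega_n|K|$ for every compact $K$ avoiding $\cL_r$. Theorem~\ref{thm:transfer} with $\rho=\sqrt J$ yields $m(\R^n;\cL_r)\le30n^2\Delta_nJ^{-n/2}$. Finally,
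\[
 J^{n/2}\ge(1-1/n)^{n/2}r^{n/2}\ge\tfrac12r^{n/2}.
\]
The lower bound in~\eqref{eq:chromatic} and the assertion about $\Q^n$ follow from Theorem~\ref{thm:davies}. The upper bound is proved in Appendix~\ref{app:colouring}.
\end{proof}

Since $(n+1)^n<en^n$, the choice $r=n^2$ shows that $\Delta_n$ equals $n^n/\chi(\R^n;\cL_{n^2})$ up to a polynomial factor. For fixed $r$, let $c_-(r)$ and $c_+(r)$ be the lower and upper limits of $\chi(\R^n;\cL_r)^{1/n}$. Let $\kappa_-$ and $\kappa_+$ be the lower and upper limits of $\Delta_n^{-1/n}$. Taking $n$th roots in~\eqref{eq:chromatic} gives the following.

\begin{corollary}\label{cor:bases}
For every $r\ge1$ and either choice of sign,
\[
 \kappa_\pm\sqrt r\le c_\pm(r)\le\kappa_\pm(\sqrt r+1).
\]
In particular, $c_\pm(r)/\sqrt r\to\kappa_\pm$ as $r\to\infty$.
\end{corollary}

The classical bound $\Delta_n\ge2^{-n}$ and the Kabatiansky--Levenshtein bound $\Delta_n\le2^{-(0.599+o(1))n}$~\cite{KL} give $1.5146\le\kappa_-\le\kappa_+\le2$. Table~\ref{tab:bases} shows the resulting bases. Any later improvement of the packing exponent can be substituted directly.

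\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}\toprule
$r$ & Naslund~\cite{Naslund} & Formal power series~\cite{AKKR} & Present bound & Upper bound~\cite{Kupavskii}\\\midrule
$5$ & $2.0130$ & $2.1936$ & $3.3867$ & $6.4722$\\
$10$ & $2.6916$ & $2.9504$ & $4.7895$ & $8.3246$\\
$20$ & $3.6930$ & $4.0617$ & $6.7734$ & $10.9443$\\\bottomrule
\end{tabular}
\caption{Exponential bases for $\chi(\R^n;\cL_r)$. The first two columns of bounds are taken from~\cite[Section~5.6]{AKKR}.}
\label{tab:bases}
\end{table}

Corollary~\ref{cor:bases} also explains why the colouring constant has resisted evaluation. It equals $2$ if and only if $\Delta_n=2^{-n+o(n)}$. A sequence of colourings with $((2-\varepsilon)\sqrt r)^n$ colours, for even one $r$, would yield packings exponentially denser than $2^{-n}$. If the limit in Erd\H os's question exists for infinitely many of the sets $\cL_r$, then $\Delta_n^{1/n}$ converges.

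Our lower bound is beyond the reach of the configurations in~\cite[Section~5.6]{AKKR}. The hypothesis imposed there makes their diameter smaller than $\sqrt{r+1}$. By Jung's theorem and the covering theorem of Rogers~\cite{Rogers}, such a set splits into $(\sqrt{2r+2}+o(1))^n$ parts of diameter less than one. For every $r\ge7$ we have $\sqrt{2r+2}<1.5146\sqrt r$.

\subsection{Chromatic numbers of bounded regions}

A bounded set can always be coloured by cutting it into parts of diameter less than one. We show that for a ball this is essentially optimal. The packing density cancels in the proof, so the answer is explicit. Write $B_R^n$ for a ball of radius $R$ in $\R^n$.

\begin{theorem}\label{thm:bounded}
Let $n\ge4$. Every nonempty bounded measurable set $\Omega\subset\R^n$ satisfies
\[
 \chi(\Omega;\cL_\infty)\ge\frac{|\Omega|}{60n^2\,\omega_n}.
\]
Consequently, there is an absolute constant $C$ such that, for every $R\ge1/2$,
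\[
 \frac{(2R)^n}{60n^2}\le\chi(B_R^n;\cL_\infty)\le Cn^{5/2}(2R)^n.
\]
\end{theorem}
\begin{proof}
Put $c=\chi(\Omega;\cL_\infty)$, and let $d$ be the diameter of $\Omega$. For $r\ge1$ and $L>0$, take $\ell=\sqrt r+d+1$ and $U=P(L,\ell)+\Omega$. The translates of $\Omega$ in $U$ are more than $\sqrt r$ apart, so $\chi(U;\cL_r)\le c$.

Let $\delta$ be the density of the periodic set $U$, and let $X\subset\R^n$ be finite. A uniformly random translate of $U$ contains $\delta\,\#X$ points of $X$ on average. Hence $\alpha_{\cL_r}(X)\ge\delta\,\#X/c$. Theorem~\ref{thm:davies} gives $m(\R^n;\cL_r)\ge\delta/c$. Combining this with~\eqref{eq:translates} and~\eqref{eq:density}, and letting $L\to\infty$, we obtain
\[
 \frac{\Delta_n|\Omega|}{c\,\omega_n(\sqrt r+d+1)^n}\le60n^2\,\frac{\Delta_n}{(\sqrt r)^n}.
\]
Letting $r\to\infty$ proves the first assertion. The lower bound for a ball follows from $|B_R^n|=(2R)^n\omega_n$.

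By Rogers~\cite{Rogers}, a ball of radius $T\ge1$ can be covered by $O(n^{5/2}T^n)$ unit balls. Cover $B_R^n$ in this way by balls of diameter $1-1/n$, and use $(1-1/n)^{-n}\le4$.
\end{proof}

\subsection{Exact asymptotics in a fixed dimension}

The polynomial factor in~\eqref{eq:density} disappears if the smallest distances are left out. For integers $1\le N\le r$, put
\[
 \cL_{N,r}=\{\sqrt N,\sqrt{N+1},\ldots,\sqrt r\}.
\]

\begin{theorem}\label{thm:exact}
Fix $n\ge3$. If $N\to\infty$ and $r/N\to\infty$, then
\[
 m(\R^n;\cL_{N,r})=(1+o(1))\,\Delta_n\,(N/r)^{n/2}.
\]
\end{theorem}

No relation between the two rates of growth is assumed. By the theorems of Hales~\cite{Hales}, Viazovska~\cite{Viazovska} and Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV}, the leading constant is $\pi/\sqrt{18}$, $\pi^4/384$ and $\pi^{12}/12!$ in dimensions $3$, $8$ and $24$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
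The lower bound is~\eqref{eq:construction}. For the upper bound, fix $0<\gamma<1/2$ and put $\rho^2=(1-\gamma)r/N$. We may assume that $\rho>2$. Let $K_0$ be a compact set avoiding $\cL_{N,r}$.

\medskip\noindent
\textbf{Intermediate distances.}
Take the sequence~\eqref{eq:fejer} and replace its entries with $0\le j<N$ by zero. The resulting sequence $w$ is nonnegative and has $\|w\|\le N+1$. The positive elements of $Z(0,w)$ are $N,\ldots,r$. Since $w_j\ge\gamma$ for $N\le j\le(1-\gamma)r$, Theorem~\ref{thm:general} gives
\[
 \gamma\,\nu_{K_0}\bigl([N,(1-\gamma)r)\bigr)\le30n(N+1)\omega_n|K_0|.
\]
For the rescaled set $K=K_0/\sqrt N$, this reads
\begin{equation}\label{eq:middle}
 \nu_K\bigl([1,\rho^2)\bigr)\le\varepsilon|K|,\qquad
 \varepsilon=\frac{30n(N+1)\omega_n}{\gamma N^{n/2}}.
\end{equation}
As $n\ge3$, we have $\varepsilon\to0$ when $N\to\infty$.

\medskip\noindent
\textbf{Short distances.}
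For a measurable set $E$, let $b(E)$ be the measure of the set of pairs in $E\times E$ at distance at least one. Let $b_0$ be its value for a ball of volume $(1+\gamma)\omega_n$. This ball has diameter greater than one, so $b_0>0$. If $|E|\ge(1+\gamma)\omega_n$, then $b(E)\ge b_0$. Indeed, pass to a subset of measure exactly $(1+\gamma)\omega_n$. By the Riesz rearrangement inequality~\cite[Theorem~3.7]{LL}, this subset has no more pairs at distance less than one than the ball does.

For $x\in K$, put $E_x=\{y\in K:\|x-y\|<1\}$, and let $V=2^n\omega_n$ be the volume of a ball of radius one. Two points of $E_x$ are at distance less than $2<\rho$, and a given pair lies in $E_x$ for a set of $x$ of measure at most $V$. Thus~\eqref{eq:middle} gives
\[
 \int_Kb(E_x)\,dx\le V\varepsilon|K|.
\]
It follows that the points $x\in K$ with $|E_x|\ge(1+\gamma)\omega_n$ have measure at most $V\varepsilon|K|/b_0$. Since $|E_x|\le V$ for every $x$,
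\[
 \nu_K\bigl([0,1)\bigr)=\int_K|E_x|\,dx\le\Bigl((1+\gamma)\omega_n+\frac{V^2\varepsilon}{b_0}\Bigr)|K|.
\]

Adding~\eqref{eq:middle}, we get $\nu_K([0,\rho^2))\le(1+2\gamma)\omega_n|K|$ once $N$ exceeds a bound depending only on $n$ and $\gamma$. Scaling the forbidden distances does not change $m$, so Theorem~\ref{thm:transfer} yields
\[
 m(\R^n;\cL_{N,r})\le(1+2\gamma)(1-\gamma)^{-n/2}\Delta_n(N/r)^{n/2}.
\]
As $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Arbitrary finite sets of distances}

The polynomial method needs the squared distances to form an arithmetic progression. For our method only the gaps between them matter.

\begin{theorem}\label{thm:gaps}
Let $n\ge3$ and $D=\{d_1,\ldots,d_s\}$, where $0=d_0<d_1<\cdots<d_s$. Put $g=\max_i(d_i^2-d_{i-1}^2)$. Then
\[
 \Delta_n\Bigl(\frac{d_1}{d_1+d_s}\Bigr)^n\le m(\R^n;D)\le30ns\,\Delta_n\Bigl(\frac{\sqrt g}{d_s}\Bigr)^n.
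\]
\end{theorem}
\begin{proof}
The lower bound is~\eqref{eq:construction}. Let $K$ be a compact set avoiding $D$, and put $g_i=d_i^2-d_{i-1}^2$. Apply Theorem~\ref{thm:general} to $K/\sqrt{g_i}$, with $a=d_{i-1}^2/g_i$ and with $w_0=1$ as the only nonzero weight. Scaling back gives
\[
 \nu_K\bigl([d_{i-1}^2,d_i^2)\bigr)\le30n\,\omega_n\,g_i^{n/2}|K|.
\]
Sum over $i$ and apply Theorem~\ref{thm:transfer} with $\rho=d_s$.
\end{proof}

When the first gap is the largest, we have $\sqrt g=d_1$, and the two exponential bases differ by the factor $1+d_1/d_s$. Thus Corollary~\ref{cor:bases} does not reflect any special arithmetic of the sets $\cL_r$.

\paragraph*{AI usage.}
This paper was written by an AI model. Its proofs have not been refereed or formally verified.

\appendix

\section{Colouring by translates of a packing}\label{app:colouring}

The argument is the random covering method of Erd\H os and Rogers~\cite{ER}, in the form used for colourings in~\cite{LR,Kupavskii}. We include it in order to keep track of $\Delta_n$.

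\begin{proof}[Proof of the upper bound in~\eqref{eq:chromatic}]
Put $\ell=\sqrt r+1$ and $P=P(n\ell,\ell)$. This set has period $L=(n+1)\ell$, and we work on the torus $\R^n/L\Z^n$. Let $A$ and $A'$ be the unions of the open balls centred in $P$ with diameters $1$ and $1-1/n$, respectively. The set $A$ avoids the interval $[1,\sqrt r]$. By~\eqref{eq:translates}, the density $\delta$ of $A'$ satisfies
\[
 \delta\ge\Bigl(\frac n{n+1}\Bigr)^n\Bigl(1-\frac1n\Bigr)^n\frac{\Delta_n}{\ell^n}\ge\frac{\Delta_n}{11\,\ell^n}.
\]

Take the cubic grid on the torus with $s=\lceil n^{3/2}L\rceil$ points along each axis. Every point of the torus is within distance $1/(2n)$ of a grid point. Choose $h=\lceil(n\log s+1)/\delta\rceil$ independent uniform translates of $A'$. The expected number of uncovered grid points is at most $s^ne^{-\delta h}<1$, so some choice covers the grid. The corresponding translates of $A$ then cover $\R^n$. Since $\log s=O(\log(nr))$, we conclude that
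\[
 \chi(\R^n;\cL_r)\le h\le Cn\log(nr)\,\frac{(\sqrt r+1)^n}{\Delta_n}.\qedhere
\]
\end{proof}

\end{document}
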